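\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{On property $(TTT)$ for simple algebraic groups:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumas proved that simple algebraic groups of rank $\geq 2$ over local fields have Ozawa's property $(TTT)$. We give a short proof, valid in every characteristic, from the harmonic analysis of abelian groups and classical structure theory. It needs no completely bounded norms, no auxiliary rigidity property and no previous result on property $(T)$. We also give a short proof that property $(TTT)$ passes to lattices.
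\end{abstract}

\section{Introduction}

\begin{definition}
Let $G$ be a locally compact group (always second countable in this paper) and $H$ a Hilbert space. The \emph{defect} of a pair of maps $b:G\to H$, $\pi:G\to\U(H)$ is
$$D=\sup_{g,h\in G}\Vert b(gh)-b(g)-\pi(g)b(h)\Vert.$$
We call $b$ a \emph{wq-cocycle} when $D$ is finite, both maps are Borel and $b$ is bounded on compact sets.
\end{definition}

The map $\pi$ need not be multiplicative. When it is, $b$ is a quasi-cocycle, and a cocycle if moreover $D=0$. Boundedness of all cocycles characterizes Kazhdan's property $(T)$, and boundedness of all quasi-cocycles is the property $(TT)$ of Burger and Monod (\cite{BM}). The next definition is due to Ozawa (\cite{Oz}).

\begin{definition}
Given a subgroup $A$ of $G$, \emph{relative property $(TTT)$} for $(G,A)$ means that $b(A)$ is bounded for each wq-cocycle $b$ on $G$. The case $A=G$ is \emph{property $(TTT)$} for $G$.
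\end{definition}

This property forces the quasi-homomorphisms from $G$ to an amenable or hyperbolic group to have relatively compact image (\cite[Thm. A]{Oz}). Ozawa established it for $SL_n(\K)$, where $n\geq3$ and $\K$ is a local field, and for its lattices. Our main purpose is a simpler proof of the general case, which is the main theorem of Dumas (\cite{Du}).

\begin{mainthm}\label{thm:main}
For every local field $\K$ and every connected almost $\K$-simple algebraic $\K$-group $G$ with $\rank_\K G\geq2$, the group $G(\K)$ has property $(TTT)$.
\end{mainthm}

The known proof starts from relative property $(T)$ for two semidirect products $SL_2(\K)\ltimes V$ (\cite[Coro. 1.4.13 and 1.5.2]{BHV}). Using a criterion of Cornulier--Tessera and Ioana (\cite{CT,Io}), Ozawa upgrades this to relative property $(T_P)$, a statement about kernels which are almost invariant in completely bounded norm, and he shows that $(T_P)$ implies $(TTT)$ (\cite[Prop. 3 and Thm. 1]{Oz}). Dumas then treats $Sp_4(\K)$ by a Mautner lemma and bounded generation, proves that $(TTT)$ is stable under extensions and isogenies, and concludes by Cornulier's theorem that a length on $G(\K)$ is bounded or proper (\cite{Co}).\medskip

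We use none of these results. The proof rests on two lemmas. Lemma \ref{lem:measure} attaches to $b$ an almost invariant probability measure on the dual of $V$. Its almost invariance comes from comparing two explicit vectors, which replaces the theory of completely bounded multipliers. Lemma \ref{lem:four} shows that such a measure is concentrated at the trivial character, by looking at the two largest of four numbers. It treats both semidirect products and all characteristics at once. Thus $b$ is bounded on $V$, hence on a one-dimensional split torus, and finitely many conjugates of this torus fill $G(\K)$ up to compact sets.

Several ideas are borrowed. The Gaussian kernel, the smoothing and the averaging over $V$ come from the proofs of \cite[Thm. 1 and Prop. 3]{Oz}, where a similar averaging is attributed to Mimura. Estimating an almost invariant measure on explicit subsets of the dual is the method of Burger and Shalom (\cite{Bu,Sh}). The passage through $SL_3$ and $Sp_4$ is classical and is also the plan of \cite{Du}. The joint use of the Weyl group and the Cartan decomposition is adapted from \cite{Co}.\medskip

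In a last section, not needed for Theorem \ref{thm:main}, we reprove a second theorem of \cite{Du}, which answered a question left open in \cite{Oz}.

\begin{mainthm}\label{thm:lattice}
Property $(TTT)$ holds for a lattice $\Gamma$ of a locally compact second countable group $G$ exactly when it holds for $G$.
\end{mainthm}

Dumas obtains this from the equivalence of $(TTT)$ and $(T_P)$, proved by measurable factorisation of operators. We instead slow down the growth of a wq-cocycle until it can be induced. Both proofs rely on Ozawa's theorem on induced lengths.

\section{Spectral measures}

Let $(b,\pi)$ have finite defect $D$. Since $\pi(g)$ is unitary,
\begin{equation}\label{eq:length}
\Vert b(h)\Vert-D\leq\Vert b(gh)-b(g)\Vert\leq\Vert b(h)\Vert+D\qquad(g,h\in G).
\end{equation}
In particular, if $b$ is bounded on finitely many subsets of $G$, it is bounded on their product.

\subsection{Gaussian kernel and abelian groups}

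View $H$ as a real Hilbert space and set $E(v)=e^{-\Vert v\Vert^2/2}\bigoplus_{n\geq0}v^{\otimes n}/\sqrt{n!}$ for $v\in H$. Let $\F$ be the complexification of the closed span of these unit vectors. We have
\begin{equation}\label{eq:gauss}
\langle E(u),E(v)\rangle=e^{-\Vert u-v\Vert^2/2},\qquad\text{hence}\qquad\Vert E(u)-E(v)\Vert\leq\Vert u-v\Vert.
\end{equation}

Let $V$ be a locally compact abelian group, written multiplicatively, with dual $\widehat V$. We use three standard facts (see \cite[App. D and G]{BHV}).
\begin{itemize}
\item There is a translation invariant mean $m$ on the space of all bounded functions on $V$. We write $m_xf(x)$ for $m(f)$.
\item A strongly continuous unitary representation $\rho$ of $V$ has the form $\rho(a)=\int\chi(a)\,dP(\chi)$ for a projection valued measure $P$ on $\widehat V$.
\item A probability measure $\mu$ on $\widehat V$ is determined by its Fourier transform $a\mapsto\int\chi(a)\,d\mu(\chi)$.
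\end{itemize}

\subsection{An almost invariant measure}

Suppose that $V$ is a closed abelian normal subgroup of $G$. Then $G$ acts on $\widehat V$ by $(g\chi)(a)=\chi(g^{-1}ag)$.

\begin{lem}\label{lem:measure}
Let $b:G\to H$ and $\pi:G\to\U(H)$ be maps with finite defect $D$, such that
\begin{equation}\label{eq:cont}
\sup_{x\in V}\Vert b(xa)-b(x)\Vert\longrightarrow0\qquad\text{as }a\to1\text{ in }V.
\end{equation}
Then $\varphi(a)=m_x\,e^{-\Vert b(xa)-b(x)\Vert^2/2}$ is the Fourier transform of a probability measure $\mu$ on $\widehat V$, and for every $g\in G$ and every Borel set $Y\subset\widehat V$,
$$\vert\mu(gY)-\mu(Y)\vert\leq2\Vert b(g)\Vert+4D.$$
\end{lem}

\begin{proof}
Equip the space of bounded maps $V\times V\to\F$ with the positive Hermitian form
$$\langle\xi,\eta\rangle=m_x\big(m_y\langle\xi(x,y),\eta(x,y)\rangle\big).$$
By invariance of the outer mean, $(\rho(a)\xi)(x,y)=\xi(xa,y)$ defines a unitary representation of $V$ on the Hilbert space obtained by separation and completion. Fix $g\in G$ and consider the unit vectors
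$$\xi(x,y)=E\big(b(yg)+\pi(yg)b(x)\big),\qquad\eta(x,y)=E\big(b(ygxg^{-1})\big).$$
The two arguments of $E$ lie within $D$ and $\Vert b(g)\Vert+D$ of $b(ygx)$ respectively, the second by \eqref{eq:length}. So \eqref{eq:gauss} gives
$$\Vert\xi-\eta\Vert\leq\Vert b(g)\Vert+2D.$$
It also gives
$$\langle\rho(a)\xi,\xi\rangle=\varphi(a),\qquad\langle\rho(a)\eta,\eta\rangle=\varphi(gag^{-1}).$$
Indeed, the first equality holds because $v\mapsto b(yg)+\pi(yg)v$ is an isometry. In the second, the function to be averaged is $e^{-\Vert b(z\,gag^{-1})-b(z)\Vert^2/2}$ with $z=y\,(gxg^{-1})$, and by invariance its mean in $y$ is $\varphi(gag^{-1})$ for every $x$.

By \eqref{eq:cont}, both coefficients tend to $1$ as $a\to1$. Hence $\xi$ and $\eta$ lie in the closed invariant subspace of vectors with continuous orbit map. Let $P$ be the projection valued measure of $\rho$ on this subspace. The probability measure $\mu(Y)=\Vert P(Y)\xi\Vert^2$ has Fourier transform $\varphi$, so it does not depend on $g$. The measures $Y\mapsto\mu(gY)$ and $Y\mapsto\Vert P(Y)\eta\Vert^2$ both have Fourier transform $a\mapsto\varphi(gag^{-1})$, so they are equal. Therefore
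\[\vert\mu(gY)-\mu(Y)\vert=\big\vert\Vert P(Y)\eta\Vert^2-\Vert P(Y)\xi\Vert^2\big\vert\leq2\Vert\xi-\eta\Vert.\qedhere\]
\end{proof}

\section{The semidirect products \texorpdfstring{$SL_2(\K)\ltimes V_d$}{of SL2(K) and Vd}}

Let $\K$ be a local field with absolute value $\vert\cdot\vert$. The group $SL_2(\K)$ acts on the space $V_1=\K^2$ of column vectors, and on the space $V_2$ of symmetric $2\times2$ matrices by $g\cdot B=gB\,{}^tg$. The maps
$$p_1(v)=v,\qquad p_2(v)=v\,{}^tv$$
from $\K^2$ to $V_1$ and $V_2$ are equivariant, and $p_d$ is homogeneous of degree $d$. Given a nontrivial character $\psi$ of $\K$, the map $f\mapsto\psi\circ f$ is an equivariant topological isomorphism from the linear dual $V_d^*$ onto $\widehat{V_d}$ (\cite[Ch. II, \S5]{We}). We identify these two groups.

\begin{theorem}\label{thm:relative}
For $d=1,2$, the pair $(SL_2(\K)\ltimes V_d,V_d)$ has relative property $(TTT)$.
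\end{theorem}

The action of $SL_2(\K)$ enters only through the next lemma.

\begin{lem}\label{lem:four}
There are twelve elements $g_{ij}\in SL_2(\K)$ and Borel sets $Y_{ij}\subset V_d^*$, indexed by $1\leq i\neq j\leq4$, such that every probability measure $\mu$ on $V_d^*$ satisfies
$$\mu(V_d^*\setminus\{0\})\leq\sum_{i\neq j}\big(\mu(g_{ij}Y_{ij})-\mu(Y_{ij})\big).$$
\end{lem}

\begin{proof}
Choose distinct $s_1,\dots,s_4\in\K$ and put $v_i={}^t(1,s_i)$ and $a_i=p_d(v_i)$. The coordinates of $a_i$ are $1,s_i,\dots,s_i^d$, so any three of the $a_i$ span $V_d$ (Vandermonde). Hence there is $C\geq1$ such that
\begin{equation}\label{eq:three}
\vert f(a_i)\vert\leq C\max_{j\neq i}\vert f(a_j)\vert\qquad(f\in V_d^*,\ 1\leq i\leq4).
\end{equation}
Take $\tau\in\K$ with $\vert\tau\vert>C$. Define $g_{ij}$ by $g_{ij}v_i=\tau^{-1}v_i$ and $g_{ij}v_j=\tau v_j$, and let $Y_{ij}=\{f:\vert f(a_i)\vert<\vert f(a_j)\vert\}$. Then
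$$g_{ij}Y_{ij}=\{f:\vert f(a_i)\vert<\vert\tau\vert^{2d}\vert f(a_j)\vert\}\supset Y_{ij}.$$
Given $f\neq0$, choose $i\neq j$ so that $\vert f(a_i)\vert$ is the largest and $\vert f(a_j)\vert$ the second largest of the four values. By \eqref{eq:three}, $0<\vert f(a_j)\vert\leq\vert f(a_i)\vert\leq C\vert f(a_j)\vert$. Thus the sets $g_{ij}Y_{ij}\setminus Y_{ij}$ cover $V_d^*\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Write $V=V_d$ multiplicatively and let $b$ be a wq-cocycle on $SL_2(\K)\ltimes V$. We first arrange \eqref{eq:cont}. Let $Q$ be a compact neighbourhood of $1$ in $V$, normalize the Haar measure by $\vert Q\vert=1$, and consider the weak integral $b'(g)=\int_Qb(gk)\,dk$. By \eqref{eq:length}, there is $M$ such that $\Vert b(gk)-b(g)\Vert\leq M$ for all $g$ and all $k\in QQ$. So $\Vert b'-b\Vert\leq M$ everywhere, and $(b',\pi)$ has finite defect. For $a\in Q$,
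$$\Vert b'(ga)-b'(g)\Vert=\Big\Vert\int_V(1_{aQ}-1_Q)(k)\,\big(b(gk)-b(g)\big)\,dk\Big\Vert\leq M\,\vert aQ\,\triangle\,Q\vert,$$
which tends to $0$ as $a\to1$. Replacing $b$ by $b'$, we may assume \eqref{eq:cont}.

Multiplying $b$ by a small positive constant, we may also assume that its defect $D$ satisfies $\sum_{i\neq j}(2\Vert b(g_{ij})\Vert+4D)\leq1/4$. By Lemma \ref{lem:four}, the measure of Lemma \ref{lem:measure} then gives mass at least $3/4$ to the trivial character. So for every $a\in V$,
$$m_x\,e^{-\Vert b(xa)-b(x)\Vert^2/2}=\varphi(a)\geq\frac34-\frac14>e^{-2}.$$
Hence $\Vert b(xa)-b(x)\Vert\leq2$ for some $x\in V$, and \eqref{eq:length} yields $\Vert b(a)\Vert\leq2+D$.
\end{proof}

\section{Simple algebraic groups}

Let $G$ be as in Theorem \ref{thm:main}. We recall three facts of structure theory. In the last two, $S$ is any maximal $\K$-split torus of $G$ and $X_*(S)\simeq\Z^r$ is its group of cocharacters.
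\begin{enumerate}
\item[(a)] There is a $\K$-homomorphism with finite kernel $\iota:L\to G$, where $L$ is $SL_3$ or $Sp_4$ (\cite[Ch. I, Prop. 1.6.2]{Ma}).
\item[(b)] The normalizer of $S$ in $G(\K)$ acts irreducibly on $X_*(S)\otimes\R$. Indeed, it acts as the Weyl group of the relative root system, which is irreducible (\cite[\S5, in particular Coro. 5.11]{BoT}).
\item[(c)] There is a compact set $\Omega\subset G(\K)$ with $G(\K)=\Omega\,S(\K)\,\Omega$. This is the Cartan decomposition (\cite[Ch. IX, \S1]{He}, \cite[\S4.4]{BrT}; recall that $S(\K)$ is cocompact in its centralizer).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ be a wq-cocycle on $G(\K)$ and take $\iota$ as in (a). Then $b\circ\iota$ is a wq-cocycle on $L(\K)$. We realize $Sp_4$ with the form $\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$. The matrices
$$\begin{pmatrix}g&v\\0&1\end{pmatrix}\in SL_3(\K),\qquad\begin{pmatrix}I_2&B\\0&I_2\end{pmatrix}\begin{pmatrix}g&0\\0&{}^tg^{-1}\end{pmatrix}\in Sp_4(\K),$$
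for $g\in SL_2(\K)$, $v\in V_1$ and $B\in V_2$, form copies of $SL_2(\K)\ltimes V_1$ and $SL_2(\K)\ltimes V_2$. In both cases, $L$ also contains the copy of $SL_2$ acting on the first and third coordinates. In this copy, put
$$u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad h(s)=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}.$$
Since $u(\K)\subset V_d$, Theorem \ref{thm:relative} shows that $b\circ\iota$ is bounded on $u(\K)$. As
$$h(s)=u(s)\,w\,u(s^{-1})\,w\,u(s)\,w,$$
the map $b$ is bounded on $\lambda(\K^\times)$, where $\lambda=\iota\circ h$.

The cocharacter $\lambda$ is nontrivial, and its image lies in a maximal $\K$-split torus $S$. By (b), some $G(\K)$-conjugates $\lambda_1,\dots,\lambda_r$ of $\lambda$ form a basis of $X_*(S)\otimes\R$, so they generate a subgroup of finite index in $X_*(S)$. Fix $\tau\in\K$ with $\vert\tau\vert>1$. The group
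$$\Lambda=\lambda_1(\tau^\Z)\cdots\lambda_r(\tau^\Z)$$
has finite index in $(\tau^\Z)^r\subset(\K^\times)^r\simeq S(\K)$, so it is cocompact in $S(\K)$. By (c), $G(\K)=\Omega'\Lambda\,\Omega'$ for some compact set $\Omega'$. Thus $G(\K)$ is a finite product of sets, each of which is compact or equal to $\lambda(\K^\times)$. By \eqref{eq:length}, $b$ is bounded.
\end{proof}

\section{Lattices}

Let $\Gamma$ be a lattice in a locally compact second countable group $G$. Equip $X=G/\Gamma$ with its invariant probability measure and choose a Borel section $\sigma:X\to G$. The map $\beta(x,g)=\sigma(x)^{-1}g\,\sigma(g^{-1}x)\in\Gamma$ satisfies $\beta(x,gh)=\beta(x,g)\beta(g^{-1}x,h)$. We use the following result of Ozawa.

\begin{theorem}[{\cite[Coro. 9]{Oz}}]\label{thm:ozawa}
Let $\ell:\Gamma\to\R_+$ satisfy $\ell(\gamma\gamma')\leq\ell(\gamma)+\ell(\gamma')$. If $g\mapsto\int_X\ell(\beta(x,g))\,dx$ is bounded on $G$, then $\ell$ is bounded.
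\end{theorem}

As explained in \cite{Oz}, this settles the cocompact case, the obstacle in general being that a wq-cocycle may not be integrable enough to be induced. We remove this obstacle by a direct sum in the style of the classical construction of unbounded cocycles (\cite[Prop. 2.4.5]{BHV}).

\begin{lem}\label{lem:slow}
If $\Gamma$ has an unbounded wq-cocycle, then it has an unbounded wq-cocycle $c$, with values in a separable Hilbert space, such that $g\mapsto\int_X\Vert c(\beta(x,g))\Vert^2dx$ is bounded on compact subsets of $G$.
\end{lem}

\begin{proof}
Let $(b,\pi)$ be unbounded, with defect $D$. Since $\Gamma$ is countable, we may assume that $H$, hence $\F$, is separable. For $t>0$, by \eqref{eq:gauss}, the formula $\pi_t(\gamma)E(v)=E(tb(\gamma)+\pi(\gamma)v)$ defines a unitary operator on $\F$. Put $b_t(\gamma)=E(tb(\gamma))-E(0)$, so that $\Vert b_t(\gamma)\Vert^2\leq\min(2,t^2\Vert b(\gamma)\Vert^2)$. The pair $(b_t,\pi_t)$ has defect at most $tD$, because
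$$b_t(\gamma\gamma')-b_t(\gamma)-\pi_t(\gamma)b_t(\gamma')=E\big(tb(\gamma\gamma')\big)-E\big(tb(\gamma)+t\pi(\gamma)b(\gamma')\big).$$

Let $K\subset G$ be compact and $\varepsilon>0$. Choose a compact set $C\subset G$ such that $\sigma^{-1}(C)$ has measure at least $1-\varepsilon$. For $g\in K$, the element $\beta(x,g)$ lies in the finite set $\Gamma\cap C^{-1}KC$ for all $x$ outside a set of measure at most $2\varepsilon$. Hence $I_t(g)=\int_X\Vert b_t(\beta(x,g))\Vert^2dx$ tends to $0$ as $t\to0$, uniformly on $K$.

Let $(K_n)_{n\geq1}$ be increasing compact sets whose interiors cover $G$, and choose $0<t_n\leq2^{-n}$ with $I_{t_n}\leq2^{-n}$ on $K_n$. Then $c=\bigoplus_nb_{t_n}$ is a wq-cocycle for $\bigoplus_n\pi_{t_n}$, and $\int_X\Vert c(\beta(x,g))\Vert^2dx\leq2N$ for $g\in K_N$. Finally,
$$\Vert c(\gamma)\Vert^2=2\sum_{n\geq1}\big(1-e^{-t_n^2\Vert b(\gamma)\Vert^2/2}\big)$$
tends to infinity with $\Vert b(\gamma)\Vert$.
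\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Suppose that $G$ has $(TTT)$ and $\Gamma$ does not. Let $c:\Gamma\to H'$ be given by Lemma \ref{lem:slow}, with unitary part $\pi'$ and defect $D'$. For $g\in G$ and $\zeta\in L^2(X;H')$, set
$$\tilde c(g)(x)=c(\beta(x,g)),\qquad(\tilde\pi(g)\zeta)(x)=\pi'(\beta(x,g))\,\zeta(g^{-1}x).$$
These maps are Borel by Fubini's theorem and separability, $\tilde c$ is bounded on compact sets, and $(\tilde c,\tilde\pi)$ has defect at most $D'$. So $\tilde c$ is bounded. Theorem \ref{thm:ozawa}, applied to $\ell=\Vert c\Vert+D'$, shows that $c$ is bounded, a contradiction.

Conversely, let $C\subset G$ be a compact set whose image in $X$ has measure greater than $1/2$. This image meets each of its translates, so $G=C\Gamma C^{-1}$. A wq-cocycle on $G$ which is bounded on $\Gamma$ is therefore bounded.
\end{proof}

Together, the two theorems recover the following result of \cite{Du}.

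\begin{coro}
If $G$ is as in Theorem \ref{thm:main}, every lattice in $G(\K)$ has property $(TTT)$.
\end{coro}

\end{document}
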